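# The Price of Anisotropy for Cartoon Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $L^2$, curvelets, shearlets and ridgelets approximate images with edges faster than wavelets. Wavelets, in turn, can be thresholded safely in every $L^p$, $1<p<\infty$. We prove that no basis combines these two properties. Let $p\ne2$ and take any basis of $L^p(\mathbb R^d)$ in which simple thresholding converges, for instance an unconditional one. For every image with an edge, in almost every position, its exponent of best $N$-term approximation is at most that of wavelets. For exponents below $1-1/p$, wavelets are optimal in a similar sense for general images.

For frames of $L^2(\mathbb R^2)$ we determine the exact price of beating wavelets. If the squared coefficient tails of cartoons decay like $N^{-1/\alpha}$, then shrinking coefficients loses at least $2(1-\alpha)|1/p-1/2|$ derivatives in $L^p$. The $\alpha$-curvelets lose exactly this amount. Thus every $\alpha$-scaling realizes the optimal trade-off between sparsity and stability among all frames.

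*Keywords:* Cartoon Images, Nonlinear Approximation, Thresholding, Quasi-Greedy Bases, Wavelets, Curvelets, Anisotropic Scaling.

*MSC:* 41A25, 41A46, 42C15, 42C40, 46B15.

## 1 Introduction

A representation system for image data should be sparse, so that a few coefficients carry most of the image. It should also be stable, so that discarding or shrinking coefficients does no harm. In $L^2$ every frame is stable. But images are also judged by pointwise deviations and by total variation, and in such norms stability is a real restriction. This article determines how much sparsity is compatible with it.

### 1.1 Approximation of Image Data

The standard model for edges is the class of cartoon-like functions, which are of class $C^\beta$ away from a $C^\beta$ curve. No dictionary searched to polynomial depth approximates this class with squared $L^2$-error of better order than $N^{-\beta}$ [9, 13]. Wavelets reach only $N^{-1}$. For $\beta=2$, curvelets [4] and shearlets [14] reach $N^{-2}$ up to logarithms. For straight edges, orthonormal ridgelets reach $N^{-\beta}$ [3].

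These systems are linked by $\alpha$-scaling, where elements of width $\lambda^{-1}$ have length $\lambda^{-\alpha}$. Up to logarithms, $\alpha$-curvelets give the rate $N^{-1/\alpha}$ for $C^{1/\alpha}$ cartoons if $\alpha\in[\frac12,1)$ [13]. Schäfer [20] obtained this rate for straight edges and all $\alpha\in(0,1)$, given enough smoothness. He also showed that, on curved edges, thresholding $\alpha$-curvelets cannot exceed $N^{-1/\max\{\alpha,1-\alpha\}}$, and transferred his bounds to $\alpha$-molecules. These bounds concern systems of a prescribed shape.

The geometry behind the gain is not specific to $L^2$. With $N$ triangles, the indicator of a planar $C^2$ domain is approximated with $\|f-f_N\|_p^p\lesssim N^{-2}$ for every $p<\infty$, whereas wavelets give $N^{-1}$.

### 1.2 Thresholding beyond $L^2$

Wavelets are unconditional bases of $L^p$ and of the Besov spaces [18]. For this reason wavelet shrinkage does not roughen a signal [8]. The smoothness spaces attached to curvelet-type systems, by contrast, compare with the classical ones only with a loss of derivatives when $p\neq2$ [1, 15, 22]. It is natural to ask whether a better construction could have the sparsity of curvelets and the stability of wavelets.

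The classical lower bounds for arbitrary systems do not answer this. The arguments of Kashin [16] and Donoho [7, 9] use large hypercubes inside a signal class, and for $C^2$ cartoons they stop at $N^{-2}$. Closer in spirit is Gaposhkin's theorem [11] that no uniformly bounded orthonormal system is an unconditional basis of $L^p$, $p\ne2$. That obstruction disappears if one only asks thresholding to converge [19].

### 1.3 Outline and Contribution

Section 2 introduces *tame* systems. They include all unconditional bases and all bases in which thresholding converges. No shape, localization or search depth is prescribed.

Section 3 contains our first main result, Theorem 3.2. For $p\neq2$, no tame system approximates an image with edges, in general position, at a better power of $N$ than the wavelet rate
$$\|f-f_N\|_p^p\asymp N^{-1/(d-1)} .$$
In particular, a Riesz basis of $L^2$ that beats wavelets on edges admits convergent thresholding in no other $L^p$.

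Section 4 drops the edge model. Theorem 4.1 shows that a rate $N^{-r}$ with $r<1-1/p$, achieved by a tame system for all positions of a given image, is also achieved by wavelets, up to a factor $N^\varepsilon$.

Section 5 treats redundant frames in the plane. Theorem 5.3 gives the sharp lower bound for the loss of derivatives, and Proposition 5.2 shows that $\alpha$-curvelets attain it. Section 6 discusses the scope of the results. An elementary kernel estimate is deferred to the appendix.

### 1.4 Notation

We write $\langle f,h\rangle=\int f\bar h$ and $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$. For vectors, $|x|_p$ is the $\ell^p$-norm and $x\cdot y=\sum x_ky_k$. The conjugate exponent is $p'$, and
$$\vartheta:=\Big|\frac1p-\frac12\Big|.$$
The symbols $\lesssim$ and $\asymp$ hide constants independent of the scale. Random signs are always independent and uniform. In Sections 2–4 we assume $d\ge2$, $1<p<\infty$ and $p\neq2$.

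## 2 Representation Systems in $L^p$

### 2.1 Tame Systems

**Definition 2.1.** A *system* in $L^p(\mathbb R^d)$ is a family $\Psi=\{\psi_i\}_{i\in\mathbb N}\subset L^p$ together with functions $\phi_i\in L^{p'}$ such that $\langle\psi_i,\phi_j\rangle=\delta_{ij}$. Put
$$P_If:=\sum_{i\in I}\langle f,\phi_i\rangle\psi_i,\qquad \mathbf k_N:=\sup_{\#I\le N}\|P_I\|_{L^p\to L^p}.$$
The system is *tame* if $\mathbf k_N=O(N^\varepsilon)$ for every $\varepsilon>0$. By $\sigma_N(f,\Psi)_p$ we denote the $L^p$-distance from $f$ to the set of all linear combinations of at most $N$ elements of $\Psi$.

Completeness is not required, so bases of $L^p(\Omega)$, $\Omega\subset\mathbb R^d$, are included. An unconditional basis has $\mathbf k_N=O(1)$. A normalized basis is called *quasi-greedy* [17] if, for every $f$, the sum of the $N$ terms with the largest coefficients converges to $f$. Such a basis has $\mathbf k_N=O(\log N)$, see [6, Lem. 8.2] or [12, Thm. 5.1]. It is therefore tame.

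Let $J$ be finite and $K:=4\mathbf k_{\#J}$. Every point of $[0,1]^J$ is a convex combination of indicator vectors. Splitting complex numbers into four parts shows that the multipliers
$$T_mf:=\sum_{i} m_i\langle f,\phi_i\rangle\psi_i,\qquad |m_i|\le1,$$
with $m$ supported in $J$ have norm at most $K$. Equivalently,
$$\sum_{i\in J}|\langle f,\phi_i\rangle|\,|\langle\psi_i,h\rangle|\le K\|f\|_p\|h\|_{p'}.\tag{2.1}$$
If $I\subset J$ and $S\in\operatorname{span}\{\psi_i\}_{i\in I}$, then $P_IS=S$, and hence
$$\|f-P_If\|_p\le K\|f-S\|_p.\tag{2.2}$$

### 2.2 A Concentration Lemma

In Sections 3 and 4 the assumption $p\ne2$ enters only through the next lemma. It says that, on average, stable atoms are concentrated on few pixels. Arguments of this type go back to the study of uniqueness of unconditional bases, see [2].

**Lemma 2.2.** *Let $p<2$, and let finitely many vectors $a_i,b_i\in\mathbb C^n$ satisfy*
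$$\sum_i|x\cdot a_i|\,|y\cdot b_i|\le K|x|_p|y|_{p'}\qquad(x,y\in\mathbb C^n).\tag{2.3}$$
*For $L\in\mathbb N$ write $a_i=a_i'+a_i''$, where $a_i'$ retains $L$ entries of largest modulus. Then, with absolute constants,*
$$\sum_i|a_i|_2|b_i|_2\lesssim Kn,\qquad \sum_i|a_i''|_2|b_i|_2\lesssim KnL^{-\vartheta}.$$
*For $p>2$ the same holds with $a_i$ and $b_i$ interchanged.*

*Proof.* Let $y$ be a vector of random signs. Let $x_k=\epsilon_k\delta_k$, with further random signs $\epsilon_k$ and independent $\delta_k\in\{0,1\}$ of mean $1/L$. Then $\mathbb E|x|_p|y|_{p'}\le nL^{-1/p}$. Khintchine's inequality gives $\mathbb E|y\cdot b_i|\gtrsim|b_i|_2$. The choice $L=1$ yields the first estimate.

For the second it suffices to show $\mathbb E|x\cdot a|\gtrsim L^{-1/2}|a''|_2$ whenever $a''\neq0$. Let $t$ be the $L$-th largest modulus of an entry of $a$, and put $V=\sum_k\delta_k\min\{|a_k|,t\}^2$. Its mean $\mu$ satisfies
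$$\mu\ge\max\{t^2,\ |a''|_2^2/L\},\qquad \mathbb EV^2\le\mu^2+t^2\mu\le2\mu^2.$$
Hölder's inequality gives $\mathbb EV^{1/2}\ge\mu^{3/2}(\mathbb EV^2)^{-1/2}\ge(\mu/2)^{1/2}$. Finally, $\mathbb E|x\cdot a|\gtrsim\mathbb EV^{1/2}$ by Khintchine's inequality, applied conditionally on the $\delta_k$. ∎

### 2.3 Images in General Position

A single image can be made an element of a basis, so we must let it move. For $g=(t,O,\rho)\in G:=\mathbb R^d\times SO(d)\times(0,\infty)$ put
$$f_g(x):=f(\rho O(x-t)),\qquad dg:=\rho^{d-1}\,dt\,dO\,d\rho .$$
We use the classical orthogonality relations of the continuous wavelet transform in the following form. Here $|D|^{s}$ is the Fourier multiplier with symbol $|\xi|^s$.

**Lemma 2.3.** *(i) If $G_0\subset G$ is compact and $F,a\in L^2$, then*
$$\int_{G_0}|\langle F_g,a\rangle|^2dg\le C(G_0)\,\|a\|_2^2\int|\xi|^{-d}|\hat F(\xi)|^2d\xi.$$
*(ii) If $f\in L^p$, $\Phi\in L^{p'}$ and $\hat u,\hat\eta\in C_c^\infty(\mathbb R^d\setminus\{0\})$, then, with a constant $c_d>0$,*
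$$\int_G\langle f_g,\Phi\rangle\langle\eta,u_g\rangle\,dg=c_d\,\langle f,u\rangle\,\langle|D|^{-d}\eta,\Phi\rangle.$$

*Proof.* For Schwartz functions, Plancherel's theorem in $t$ gives
$$\int\langle f_g,\Phi\rangle\langle\eta,u_g\rangle\,dt=\rho^{-2d}\int(\hat f\,\overline{\hat u})(O\xi/\rho)\,(\hat\eta\,\overline{\hat\Phi})(\xi)\,d\xi.$$
Integration over $O$ and $\rho$ is an integration in polar coordinates and yields (ii). For (i), take $f=u=F$ and $\Phi=\eta=a$, and use $\rho\asymp1$ on $G_0$. Both statements extend by density. In (ii) this uses that $\langle\eta,u_g\rangle$ has compact support in $\rho$ and decays rapidly in $t$. ∎

The next lemma replaces a restriction on the search depth.

**Lemma 2.4.** *Let $f\in L^p$ have compact support and satisfy*
$$\|f(\cdot+y)-f\|_p\lesssim|y|^s\quad\text{for some }s\in(0,1].\tag{2.4}$$
*Let $G_0$ be compact and $0<\varepsilon\le1$. Suppose $\sigma_N(f_g,\Psi)_p\le\varepsilon$ for all $g$ in a set $\mathcal G\subset G_0$. Then there is a set $J$ with $\#J\le CN\varepsilon^{-C}$ such that each $f_g$, $g\in\mathcal G$, is within $3\varepsilon$ of a combination of at most $N$ elements $\psi_i$, $i\in J$. The constant $C$ depends only on $f,p,G_0$.*

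*Proof.* Mollifying $f$ at scale $\delta\le1$ gives $\|f_g-f_{g'}\|_p\lesssim\delta^s+\delta^{-1}\operatorname{dist}(g,g')$ on $G_0$. Thus $g\mapsto f_g$ is Hölder continuous there, and $\{f_g:g\in\mathcal G\}$ contains an $\varepsilon$-net with at most $C\varepsilon^{-C}$ points. For each of them choose an $N$-term approximant with error at most $2\varepsilon$, and collect the indices used. ∎

## 3 Approximation of Images with Edges

### 3.1 Approximation Bounds

**Definition 3.1.** An *image with edges* is a bounded, compactly supported real function $f$ such that
$$\|f(\cdot+y)-f\|_1\lesssim|y|,\qquad \|f(\cdot+\delta\mathbf e)-f\|_2^2\gtrsim\delta$$
for all $y\in\mathbb R^d$, some unit vector $\mathbf e$ and all small $\delta>0$.

This includes every $C^\beta$ cartoon, $\beta\ge1$, whose jump does not vanish identically. The edge may be curved or straight. Such an image satisfies (2.4) with $s=1/p$.

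**Theorem 3.2.** *Let $\Psi$ be a system in $L^p(\mathbb R^d)$, $p\ne2$. Let $f$ be an image with edges and $r_0:=\frac1{p(d-1)}$. For almost every $g\in G$ the following holds.*

*(i) If $\mathbf k_N$ is bounded, then $\limsup_{N}N^{r_0}\sigma_N(f_g,\Psi)_p>0$.*

*(ii) If $\Psi$ is tame, then $\limsup_{N}N^{r}\sigma_N(f_g,\Psi)_p=\infty$ for every $r>r_0$.*

The exponent is sharp. For the indicator of a bounded Lipschitz domain, the Haar expansion up to level $j$ has $O(2^{j(d-1)})$ nonzero terms and error $O(2^{-j/p})$.

For $p=2$ the statement is false, as orthonormal ridgelets show. The theorem also tells us what such bases must give up.

**Corollary 3.3.** *Let $\Psi$ be a Riesz basis of $L^2(\mathbb R^d)$ and $f$ an image with edges. Suppose $\sigma_N(f_g,\Psi)_2=O(N^{-r})$, with $r>\frac1{2(d-1)}$, for all $g$ in a set of positive measure. Then $\Psi$ is not tame in $L^p$ for any $p\ne2$. In particular, it is not a quasi-greedy basis of $L^p$.*

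*Proof.* Suppose $\Psi$ is tame in $L^p$, and let $\frac1q=\frac{1-u}2+\frac up$ with small $u>0$. By the Riesz–Thorin theorem, $\Psi$ is tame in $L^q$. If $I$ indexes the $N$ largest coefficients, Hölder's inequality gives
$$\|f_g-P_If_g\|_q\lesssim N^{-r(1-u)}\,\mathbf k_N^u,$$
where $\mathbf k_N$ refers to $L^p$. For small $u$ we have $r(1-u)>\frac1{q(d-1)}$. This contradicts Theorem 3.2 (ii). ∎

We deduce Theorem 3.2 from a statement about the thin layer between two nearby copies of an edge.

**Proposition 3.4.** *Fix an image $f$ with edges, a compact $G_0\subset G$ and $\mu>0$. There are $c>0$ and $b\ge1$ with the following property. Let $J$ be finite, $K=4\mathbf k_{\#J}$, $0<\delta\le cK^{-b}$, and $D:=f(\cdot+\delta\mathbf e)-f$. Then, for all $g\in G_0$ outside a set of measure at most $\mu$, every combination $S$ of at most $cK^{-b}\delta^{1-d}$ elements $\psi_i$, $i\in J$, satisfies*
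$$\|D_g-S\|_p\ge cK^{-1}\delta^{1/p}.$$

*Proof of Theorem 3.2.* Suppose the assertion fails. Using Egorov's theorem in case (i), we find a compact set $\mathcal G$ of positive measure on which $\sigma_N(f_g,\Psi)_p\le\varepsilon_N$. Here $0<\varepsilon_N=o(N^{-r_0})$ in case (i), and $\varepsilon_N=CN^{-r}$ with some $r>r_0$ in case (ii). For large $N$ take $J$ from Lemma 2.4. Then $K=O(1)$ in case (i) and $K=N^{o(1)}$ in case (ii).

Apply Proposition 3.4 with $G_0=\mathcal G$ and $\mu=|\mathcal G|/2$, defining $\delta$ by $cK^{-b}\delta^{1-d}=2N$. This $\delta$ is admissible for large $N$. We have
$$D_g=f_{g'}-f_g,\qquad g'=(t-\delta\rho^{-1}O^{-1}\mathbf e,\ O,\ \rho).$$
By continuity of translations in $L^1$, the measure of $\{g\in\mathcal G:g'\in\mathcal G\}$ tends to $|\mathcal G|$ as $\delta\to0$. So there is a non-exceptional $g$ with $g,g'\in\mathcal G$. Subtracting the two approximants, we obtain
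$$6\varepsilon_N\ge cK^{-1}\delta^{1/p}\gtrsim K^{-1-br_0}N^{-r_0}.$$
This is impossible in both cases. ∎

### 3.2 Proof of Proposition 3.4

Implicit constants depend only on $f,p,G_0$. A large parameter $A$, with $A\delta\le1$, will be chosen at the end.

**Passing to pixels.** Fix a real $\zeta\in C_c^\infty$ with $|1-\hat\zeta(\xi)|\lesssim|\xi|^{d/2}$. Put $\zeta_\epsilon=\epsilon^{-d}\zeta(\cdot/\epsilon)$ and
$$F:=D-D*\zeta_{A\delta}.$$
The subtracted term has $L^1$-norm $O(\delta)$. Moving the difference from $f$ onto $\zeta_{A\delta}$ shows that its $L^\infty$-norm is $O(1/A)$. Moreover,
$$\int|\xi|^{-d}|\hat F(\xi)|^2d\xi\lesssim(A\delta)^d\|D\|_2^2\lesssim A^d\delta^{d+1}.\tag{3.1}$$

A fixed cube contains the supports of all $F_g$, $g\in G_0$. Divide it into $n$ congruent cubes $Q_k$ of side $\ell\asymp\delta/A$. Let $z_k=z_k(g)$ be the mean of $F_g$ on $Q_k$, and put $Z_g=\sum z_k\chi_{Q_k}$. Then $|z|_\infty\lesssim1$. Since $\|F(\cdot+y)-F\|_1\lesssim|y|$, we have $\|F_g-Z_g\|_1\lesssim\ell$.

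Interpolating the $L^1$- and $L^\infty$-bounds gives, for $q\in\{2,p,p'\}$ and $\gamma:=\min\{1/p,1/p'\}$,
$$\|D_g-Z_g\|_q\lesssim A^{-\gamma}\delta^{1/q},\qquad\|Z_g\|_q\lesssim\delta^{1/q}.\tag{3.2}$$
For large $A$ and small $\delta$ it follows that $\|Z_g\|_2^2\ge c_0\delta$ with a fixed $c_0>0$. Lemma 2.3 (i) and (3.1) yield
$$\int_{G_0}|z\cdot a|^2dg\lesssim A^{2d}\delta\,|a|_2^2\qquad(a\in\mathbb C^n).\tag{3.3}$$

**Few terms capture little.** Put
$$a_i=\big(\langle\chi_{Q_k},\phi_i\rangle\big)_k,\qquad b_i=\big(\ell^{-d}\langle\psi_i,\chi_{Q_k}\rangle\big)_k\qquad(i\in J).$$
By (2.1) these vectors satisfy (2.3). Let $M:=\delta\ell^{-d}\asymp\delta n$ and
$$\Sigma(g):=\max_{I\subset J,\ \#I\le N}\ \sum_{i\in I}|z\cdot a_i|\,|z\cdot b_i|.$$
This quantity is symmetric in $a_i$ and $b_i$, so in estimating it we may assume $p<2$.

Split $a_i$ as in Lemma 2.2. The Cauchy–Schwarz inequality and (3.3) give
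$$\int_{G_0}\sum_{i\in J}|z\cdot a_i''|\,|z\cdot b_i|\,dg\lesssim A^{2d}KML^{-\vartheta}.$$
For the concentrated parts we use $|z\cdot a_i'|\lesssim L|a_i|_\infty$. A single term of (2.3) gives $|a_i|_\infty|b_i|_2\le|a_i|_{p'}|b_i|_p\le K$. Therefore
$$\int_{G_0}\sum_{i\in J}|z\cdot a_i'|^2|z\cdot b_i|^2dg\lesssim L^2A^{2d}\delta K\sum_{i\in J}|a_i|_2|b_i|_2\lesssim L^2A^{2d}K^2M.$$
Applying the Cauchy–Schwarz inequality to the sum over $I$, we conclude
$$\int_{G_0}\Sigma\,dg\lesssim A^{2d}KML^{-\vartheta}+A^dKL\sqrt{NM}.\tag{3.4}$$

**Conclusion.** Choose successively
$$A=C_1K^{1/\gamma},\qquad L=\big\lceil(C_2A^{2d}K)^{1/\vartheta}\big\rceil,\qquad N\le(C_2A^dKL)^{-2}M,$$
with large constants $C_1,C_2$. Since $M\gtrsim\delta^{1-d}$, the hypotheses of the proposition imply the last condition and $A\delta\le1$, for suitable $c$ and $b$.

By (3.4) and Markov's inequality, $\Sigma(g)\le c_0M/2$ outside a set of measure at most $\mu$. For such $g$, let $S\in\operatorname{span}\{\psi_i\}_{i\in I}$ with $I\subset J$ and $\#I\le N$. Then $|\langle P_IZ_g,Z_g\rangle|\le\ell^d\Sigma(g)\le c_0\delta/2$. By (2.2) and (3.2),
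$$\frac{c_0\delta}2\le|\langle Z_g-P_IZ_g,Z_g\rangle|\lesssim K\big(\|D_g-S\|_p+A^{-\gamma}\delta^{1/p}\big)\delta^{1/p'}.$$
For large $C_1$ the term with $A^{-\gamma}$ is absorbed by the left-hand side. ∎

## 4 Approximation of General Images

Let $\mathfrak W$ be the inhomogeneous orthonormal basis of Meyer wavelets [18]. We denote its wavelets at level $j\ge0$ by $w_{j,\mu}$. Their generators have Fourier transforms in $C_c^\infty(\mathbb R^d\setminus\{0\})$.

**Theorem 4.1.** *Let $\Psi$ be tame in $L^p(\mathbb R^d)$, $p\neq2$. Let $f\in L^p$ have compact support and satisfy (2.4), and let $0<r<1-1/p$. Suppose that*
$$\sigma_N(f_g,\Psi)_p=O(N^{-r})\quad\text{uniformly for $g$ in each compact subset of }G.$$
*Then $\sigma_N(f,\mathfrak W)_p=O(N^{-r+\varepsilon})$ for every $\varepsilon>0$.*

Call a wavelet *central* if its center has distance at most $1$ from $\operatorname{supp}f$. There are $O(2^{jd})$ of these at level $j$. Let $\theta^*_{j,M}$ be the $M$-th largest of their $L^p$-normalized coefficients $2^{j(d/2-d/p)}|\langle f,w_{j,\mu}\rangle|$.

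**Proposition 4.2.** *Under the assumptions of Theorem 4.1, $\theta^*_{j,M}\le C_\varepsilon 2^{j\varepsilon}M^{-r-1/p}$ for every $\varepsilon>0$.*

*Proof of Theorem 4.1.* The normalized coefficients of the scaling functions and of the non-central wavelets lie in every $\ell^\tau$, $\tau>0$. This part of $f$ is therefore approximated faster than any power of $N$.

Within one level, the $L^p$-norm of a wavelet sum is equivalent to the $\ell^p$-norm of its normalized coefficients. By (2.4), the central part of level $j$ has norm $O(2^{-js})$. Discard all levels above $j_0=\lceil (r/s)\log_2N\rceil$, and keep the $N$ largest central terms of each other level. By Proposition 4.2, this uses $O(N\log N)$ terms and leaves an error $O(2^{j_0\varepsilon}N^{-r})$, with $\varepsilon>0$ arbitrary. ∎

*Proof of Proposition 4.2.* We may assume that $\lambda:=2^j$ is large. Fix $\gamma$ with $\hat\gamma\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $\|\gamma\|_2=1$, and put $\eta=|D|^d\gamma$. For the $n=\lambda^d$ points $k\in\mathbb Z^d\cap[0,\lambda)^d$, let $\gamma_k=\lambda^{d/2}\gamma(\lambda\cdot-k)$, and define $\eta_k$ likewise. For all $q\in[1,\infty]$,
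$$\Big\|\sum x_k\gamma_k\Big\|_q\lesssim\lambda^{d/2-d/q}|x|_q.\tag{4.1}$$

Let $u$ be a sum of $M$ central wavelets of level $j$ with unimodular coefficients, and put $y_k(g)=\langle\eta_k,u_g\rangle$. By Lemma 2.3 (ii),
$$\int_G\langle f_g,\Phi\rangle\,y_k(g)\,dg=c_d\,n^{-1}\langle f,u\rangle\langle\gamma_k,\Phi\rangle\qquad(\Phi\in L^{p'}).\tag{4.2}$$
The Fourier supports force $y(g)=0$ unless $\rho\asymp1$. The rapid decay of the generators gives a compact $G_0$, independent of $\lambda$ and $u$, such that for every $m$
$$|y(g)|_\infty\lesssim1,\qquad|y(g)|_1\lesssim M,\qquad\int_{G\setminus G_0}|y(g)|_1\,dg\le C_m\lambda^{-m}.\tag{4.3}$$

**A finite subsystem reproduces the $\gamma_k$.** If all central wavelets of level $j$ satisfy $|\langle f,w_{j,\mu}\rangle|\le\lambda^{-2d}$, the claim follows from $M\lesssim\lambda^d$ and $r+1/p<1$. Otherwise let $u$ be one wavelet with $|\langle f,u\rangle|>\lambda^{-2d}$.

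Apply Lemma 2.4 on $G_0$ with $\varepsilon=\lambda^{-4d}$ and $N\asymp\lambda^{4d/r}$. We obtain a set $J$ of size $O(\lambda^C)$, so $K=4\mathbf k_{\#J}=\lambda^{o(1)}$. By (2.2), $\|f_g-P_Jf_g\|_p\lesssim K\lambda^{-4d}$ on $G_0$. Inserting $\Phi=(\mathrm{Id}-P_J)^*\gamma_k$ into (4.2) and using (4.3), we get
$$|1-\langle P_J\gamma_k,\gamma_k\rangle|\lesssim n\,\lambda^{2d}\cdot K\lambda^{-4d}\,\|\gamma_k\|_{p'}\lesssim K\lambda^{-d/2}.$$
Hence $|\langle P_J\gamma_k,\gamma_k\rangle|\ge\frac12$ for large $\lambda$.

**An operator that preserves sparsity.** For $i\in J$ put $a_i(k)=\langle\gamma_k,\phi_i\rangle$ and $b_i(k)=\langle\psi_i,\gamma_k\rangle$. By (2.1) and (4.1), these vectors satisfy (2.3) with constant $O(K)$. Let $k_i$ maximize $|a_i(k)b_i(k)|$. Lemma 2.2 gives
$$\frac n2\le\sum_{i,k}|a_i(k)b_i(k)|\le L\sum_i|a_i(k_i)b_i(k_i)|+CKnL^{-\vartheta}.$$
Choose $L\asymp K^{1/\vartheta}$ so that the last term is at most $n/4$. Choose unimodular $m_i$ with $m_ia_i(k_i)b_i(k_i)\ge0$. Define $R:L^p\to\mathbb C^n$ and $\Phi_k\in L^{p'}$ by
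$$(Rh)_k=\langle h,\Phi_k\rangle:=\sum_{i\in J:\ k_i=k}m_i\,b_i(k)\,\langle h,\phi_i\rangle.$$
Then
$$\sum_k\langle\gamma_k,\Phi_k\rangle\ge\frac n{4L}.\tag{4.4}$$

With random signs $\epsilon_k$, let $T$ be the multiplier with coefficients $m_i\epsilon_{k_i}$, $i\in J$. Then $(Rh)_k=\mathbb E\,\epsilon_k\langle Th,\gamma_k\rangle$. The dual form of (4.1) gives
$$|Rh|_p\lesssim\Lambda\|h\|_p,\qquad\Lambda:=K\lambda^{d/p-d/2}.$$
By biorthogonality, each $R\psi_i$, $i\in\mathbb N$, has at most one nonzero entry. So for $g\in G_0$ and every $N$, the vector $Rf_g$ is within $O(\Lambda N^{-r})$ of an $N$-sparse vector in $\ell^p$. Its $N$-th largest entry is therefore $O(\Lambda N^{-r-1/p})$.

**Averaging.** Now form $u$ from the $M$ central wavelets with the largest coefficients, choosing the phases so that $\langle f,u\rangle=\sum|\langle f,w_{j,\mu}\rangle|$. Sum (4.2) over $k$ with $\Phi=\Phi_k$. By (4.3) and (4.4),
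$$\langle f,u\rangle\lesssim L\int_G|Rf_g\cdot y(g)|\,dg\lesssim L\Lambda\sum_{N\le M}N^{-r-1/p}\lesssim L\Lambda M^{1-r-1/p}.$$
Thus $\theta^*_{j,M}\lesssim K^{1+1/\vartheta}M^{-r-1/p}$, and $K=\lambda^{o(1)}$. ∎

## 5 Optimality of $\alpha$-Scaling among Frames

We now work in the plane and allow redundancy. A *dual frame pair* consists of Bessel sequences $\{\phi_i\},\{\psi_i\}$ in $L^2(\mathbb R^2)$ with $f=\sum\langle f,\phi_i\rangle\psi_i$ for all $f\in L^2$. Sparsity is measured by the coefficient tail
$$\tau_N(f)^2:=\inf_{\#I\le N}\sum_{i\notin I}|\langle f,\phi_i\rangle|^2.$$
Up to a constant, $\tau_N(f)$ bounds the thresholding error. For a Riesz basis it is equivalent to the best $N$-term error.

### 5.1 Stability Guarantees

**Definition 5.1.** Let $1\le p\le\infty$. A dual frame pair *loses at most $\kappa$ derivatives in $L^p$* if, for some $s\in\mathbb R$,
$$\|T_mf\|_{B^s_{p,\infty}}\le C\|f\|_{B^{s+\kappa}_{p,1}}$$
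for all $f\in C_c^\infty$ and all finitely supported $m$ with $|m_i|\le1$.

This is a weak requirement. It holds with $\kappa=0$ if the $T_m$ are uniformly bounded on $L^p$, or on any one Sobolev or Besov space with exponent $p$. This includes Hölder spaces for $p=\infty$. It also holds for $p=1$ if they are uniformly bounded on $BV$.

Let $\mathfrak C_{1,\alpha}=\{\psi_{j,\ell,k}\}$ be the Parseval frame of $\alpha$-curvelets of [20, Sec. 2]. The following estimate is of a known type, compare [1, 22].

**Proposition 5.2.** *For $0\le\alpha\le1$ and $1\le p\le\infty$, the frame $\mathfrak C_{1,\alpha}$ loses at most $2(1-\alpha)\vartheta$ derivatives in $L^p$.*

*Proof.* At scale $j$ there are $O(2^{j(1-\alpha)})$ orientations $\ell$. By [20, Lem. 3.10 and its proof],
$$\|\psi_{j,\ell,k}\|_1\lesssim2^{-j(1+\alpha)/2},\qquad\sum_k|\psi_{j,\ell,k}(x)|\lesssim2^{j(1+\alpha)/2}.$$
So the part of $T_m$ belonging to scale $j$ has norm $O(2^{j(1-\alpha)})$ on $L^1$ and $L^\infty$. Its norm on $L^2$ is at most $1$. Interpolation gives the norm $O(2^{2j(1-\alpha)\vartheta})$ on $L^p$. For $j\geq1$ this part involves only frequencies $|\xi|\asymp2^j$ on both sides, which yields the Besov estimate. ∎

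### 5.2 Stability Bounds

Fix a real window $\omega\in C_c^\infty$, $\omega\neq0$, supported in $[-1,1]^2$.

**Theorem 5.3.** *Let $0<\alpha<1$ and $1\le p\le\infty$, $p\neq2$. Suppose a dual frame pair satisfies*
$$\tau_N(\omega\chi_H)^2\le C_0N^{-1/\alpha}\quad\text{for all half-planes $H$ and all }N\in\mathbb N.\tag{5.1}$$
*If it loses at most $\kappa$ derivatives in $L^p$, then*
$$\kappa\ge2(1-\alpha)\Big|\frac1p-\frac12\Big|.$$

The bound is attained for all $\alpha$ and $p$. Indeed, for integers $\beta>1/\alpha$, the $N$-th largest $\alpha$-curvelet coefficient of a $C^\beta$ cartoon with a straight edge is $O(N^{-(1+1/\alpha)/2})$, uniformly over the class [20, Thm. 4.3]. Hence $\mathfrak C_{1,\alpha}$ satisfies (5.1), and Proposition 5.2 applies.

**Preparation.** Let $\lambda$ be large. Replace $\phi_i$ by $\lambda^{-1}\phi_i(\cdot/\lambda)$, and likewise $\psi_i$, keeping the notation. Put
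$$W=\omega(\cdot/\lambda),\qquad u_i=W\phi_i,\qquad v_i=W\psi_i.$$
Then (5.1) becomes $\tau_N(W\chi_H)^2\le C_0\lambda^2N^{-1/\alpha}$. For $h\in L^2$ we have $(u_i*h)(x)=\langle\phi_i,W\overline{h(x-\cdot)}\rangle$. Integrating the Bessel inequalities and the reproducing formula over $x$ gives
$$\sum_i\big(\|u_i*h\|_2^2+\|v_i*h\|_2^2\big)\lesssim\lambda^2\|h\|_2^2,\qquad\sum_i\langle u_i*h,v_i*h\rangle=\|W\|_2^2\|h\|_2^2.\tag{5.2}$$

Use polar coordinates $\xi=re_\varphi$, where $e_\varphi=(\cos\varphi,\sin\varphi)$. Fix $h_0$ with $\|h_0\|_2=1$ and
$$\hat h_0(re_\varphi)=U(r)V(\varphi),\qquad U\in C_c^\infty(1,2),\quad V\in C_c^\infty(0,1).$$
For small $\varepsilon>0$ take $\chi\in C_c^\infty(\varepsilon,1-\varepsilon)$ with $0\le\chi\le1$ and $\chi=1$ on $[2\varepsilon,1-2\varepsilon]$. For $L\in\mathbb N$ and $1\le\nu\le L$ put
$$V_\nu(\varphi)=V(\varphi)\chi(L\varphi-\nu+1),\qquad\hat h_\nu(re_\varphi)=U(r)V_\nu(\varphi),$$
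$$u_i^*=\max_{1\le\nu\le L}|u_i*h_\nu|,\qquad v_i^*=\max_{1\le\nu\le L}|v_i*h_\nu|.$$
The next proposition expresses that the atoms of a sparse frame have, at a typical point, one dominant direction out of $L$.

**Proposition 5.4.** *Assume (5.1). There is $\varepsilon>0$ such that, for all large $\lambda$, there are $L\asymp\lambda^{1-\alpha}$ and points $x,x'$ with*
$$\sum_iu_i^*(x)\,|(v_i*h_0)(x)|\gtrsim1,\qquad\sum_i|(u_i*h_0)(x')|\,v_i^*(x')\gtrsim1.$$

*Proof of Theorem 5.3.* Let $\Delta$ be a smooth Fourier multiplier that equals $1$ for $1\le|\xi|\le2$ and is supported in $\frac12\le|\xi|\le4$. Multiplication by $\omega$ is bounded on all Besov spaces. Definition 5.1, the pairing of $B^s_{p,\infty}$ with $B^{-s}_{p',1}$, and rescaling therefore give
$$\|\Delta WT_mW\Delta\|_{L^p\to L^p}\lesssim\lambda^\kappa.$$
The norm on $L^2$ is $O(1)$. By the Riesz–Thorin theorem we may move $p$ towards $2$ in this estimate, keeping $\kappa/\vartheta$ fixed. So assume $q:=\max\{p,p'\}<4$.

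Choosing the phases of $m$, we obtain, for all $x$ and all Schwartz functions $h,h'$ with spectrum in $1\le|\xi|\le2$,
$$\sum_i|(u_i*h)(x)|\,|(v_i*h')(x)|\lesssim\lambda^\kappa\|h\|_p\|h'\|_{p'}.\tag{5.3}$$
Let $h^\epsilon=\sum_{\nu=1}^L\epsilon_\nu h_\nu$ with random signs. Then $u_i^*\le\mathbb E|u_i*h^\epsilon|$ and $v_i^*\le\mathbb E|v_i*h^\epsilon|$ pointwise.

If $p>2$, combine the first bound of Proposition 5.4 with (5.3) for $(h,h')=(h^\epsilon,h_0)$. If $p<2$, combine the second with (5.3) for $(h_0,h^\epsilon)$. In both cases Lemma A.1 yields
$$1\lesssim\lambda^\kappa\,\mathbb E\|h^\epsilon\|_q\lesssim\lambda^\kappa L^{-2\vartheta}\asymp\lambda^{\kappa-2(1-\alpha)\vartheta}.$$
Letting $\lambda\to\infty$ finishes the proof. ∎

### 5.3 Proof of Proposition 5.4

We recover the atoms from their edge coefficients by filtered backprojection. The large coefficients are then controlled by Córdoba's estimate for intersecting strips [5]. Until $\varepsilon$ is fixed, implicit constants are independent of $\varepsilon$ and $\lambda$.

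**Edge coefficients.** Let $\mathfrak h=\chi_{[-1/4,0)}-\chi_{[0,1/4)}$. For $0<\varphi<1$ and $t\in\mathbb R$ put
$$c_i(\varphi,t)=\int u_i(y)\,\mathfrak h(y\cdot e_\varphi-t)\,dy.$$
Up to conjugation, these are the frame coefficients of a second difference of three images $W\chi_H$. This difference has squared norm $O(\lambda)$ and vanishes for $|t|>3\lambda$.

The Fourier transform of $c_i$ in $t$ is $\hat u_i(re_\varphi)\hat{\mathfrak h}(-r)$, and $|\hat{\mathfrak h}(r)|=2\sin^2(\pi r/4)/(\pi|r|)$. Since $|\hat{\mathfrak h}(r)|^2\lesssim|r|$, we have
$$\|c_i\|_2^2\lesssim\|u_i\|_2^2\lesssim1,\qquad\sum_i\|c_i\|_2^2\lesssim\lambda^2.$$

Choose
$$N=\lceil(C_0\lambda/\varepsilon)^\alpha\rceil,\qquad\Theta^2=\varepsilon\lambda/N,\qquad L=\lfloor\varepsilon^2\Theta^2\rfloor.$$
For fixed $\varepsilon$ we have $L\asymp\lambda^{1-\alpha}$. Write $c_i=c_i^++c_i^-$, where $c_i^+$ retains the values of modulus larger than $\Theta$.

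For each $(\varphi,t)$, the tail bound shows that $\sum|c_i|^2\le16\varepsilon\lambda$ once $3N$ indices are removed. Thus $\sum_i|c_i^-|^2\le3N\Theta^2+16\varepsilon\lambda=19\varepsilon\lambda$. Also $\|c_i^+\|_1\le\|c_i\|_2^2/\Theta$. It follows that
$$\sum_i\|c_i^-\|_2^2\lesssim\varepsilon\lambda^2,\qquad\sum_i\|c_i^+\|_1^2\lesssim\Theta^{-2}\lambda^2.\tag{5.4}$$

**Backprojection.** Since $\hat{\mathfrak h}$ has no zero on $[-2,-1]$, we can define a Schwartz function $\Gamma$ on $\mathbb R$ by $\hat\Gamma(r)=rU(r)/\hat{\mathfrak h}(-r)$. Put
$$\mathcal B_\nu c(x)=\iint V_\nu(\varphi)\,c(\varphi,t)\,\Gamma(x\cdot e_\varphi-t)\,dt\,d\varphi.$$
The Fourier transform of $\mathcal B_\nu c$ at $re_\varphi$, $r>0$, is $V_\nu(\varphi)\hat c(\varphi,r)\hat\Gamma(r)/r$. Therefore $\mathcal B_\nu c_i=u_i*h_\nu$. Moreover, the functions $\mathcal B_\nu c$ are mutually orthogonal, and $\sum_\nu\|\mathcal B_\nu c\|_2^2\lesssim\|c\|_2^2$. We decompose
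$$u_i*h_\nu=X_{i,\nu}+Y_{i,\nu},\qquad X_{i,\nu}:=\mathcal B_\nu c_i^+,\quad Y_{i,\nu}:=\mathcal B_\nu c_i^-.$$

If $\varphi,\varphi'$ lie in the supports of different $V_\nu$, then $2\varepsilon/L\le|\varphi-\varphi'|\le1$, and so
$$\int|\Gamma(x\cdot e_\varphi-t)|\,|\Gamma(x\cdot e_{\varphi'}-t')|\,dx=\frac{\|\Gamma\|_1^2}{|\sin(\varphi-\varphi')|}\lesssim\frac L\varepsilon.$$
With (5.4) this gives
$$\sum_i\sum_{\nu\ne\nu'}\int|X_{i,\nu}|\,|X_{i,\nu'}|\lesssim\frac{L\lambda^2}{\varepsilon\Theta^2}\le\varepsilon\lambda^2.\tag{5.5}$$

**One direction dominates.** Put $h=\sum_{\nu=1}^Lh_\nu$, so that $\|h-h_0\|_2^2\lesssim\varepsilon$. Call a family $\{F_i\}$ *small* if $\sum_i\|F_i\|_2^2\lesssim\varepsilon\lambda^2$. The functions
$$E_i:=\sum_\nu|X_{i,\nu}|-\max_\nu|X_{i,\nu}|$$
satisfy $E_i^2\le\sum_{\nu\neq\nu'}|X_{i,\nu}||X_{i,\nu'}|$, so they form a small family by (5.5). By (5.4) and (5.2), the families
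$$\sum_\nu Y_{i,\nu},\qquad\Big(\sum_\nu|Y_{i,\nu}|^2\Big)^{1/2},\qquad u_i*(h-h_0),\qquad v_i*(h-h_0)$$
are small too. Since $\sum_\nu|X_{i,\nu}|\le|\sum_\nu X_{i,\nu}|+2E_i$, we obtain small families $F_i,F_i'$ with
$$|u_i*h|\le u_i^*+F_i,\qquad\sum_\nu|X_{i,\nu}|\le|u_i*h_0|+F_i'.\tag{5.6}$$

By (5.2), $\sum_i(\|u_i^*\|_2^2+\|v_i^*\|_2^2)\lesssim\lambda^2$. For small $\varepsilon$, (5.2) and orthogonality also give
$$\lambda^2\asymp\sum_i\langle u_i*h,v_i*h\rangle=\sum_{i,\nu}\langle X_{i,\nu}+Y_{i,\nu},v_i*h_\nu\rangle.$$
Insert the first bound of (5.6) into the first sum, and replace $v_i*h$ there by $v_i*h_0$. Insert the second bound into the second sum. By the Cauchy–Schwarz inequality, all small families and the terms with $Y_{i,\nu}$ contribute $O(\sqrt\varepsilon\,\lambda^2)$. Fixing $\varepsilon$ small enough, we arrive at
$$\int\sum_iu_i^*\,|v_i*h_0|\,dx\gtrsim\lambda^2,\qquad\int\sum_i|u_i*h_0|\,v_i^*\,dx\gtrsim\lambda^2.$$

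Finally, $W$ is supported in $|y|\le2\lambda$. The Bessel inequalities give
$$\int_{|x|>3\lambda}\sum_i\big(|u_i*h_0|^2+|v_i*h_0|^2\big)dx\lesssim\lambda^2\int_{|y|>\lambda}|h_0|^2=o(\lambda^2).$$
So both lower bounds persist for the integrals over the disc $|x|\le3\lambda$. This disc has area $O(\lambda^2)$, and the points $x,x'$ exist. ∎

## 6 Discussion and Extension

The cartoon classes with curved edges contain the images $\omega\chi_H$ for a suitable window. Logarithmic factors in (5.1) do not affect Theorem 5.3, since one may apply it with every $\alpha'\in(\alpha,1)$. Together with the coefficient estimates of [13, Sec. 4], this gives the following conclusion for $\alpha\in[\frac12,1)$. Among all dual frame pairs with squared tails of order $N^{-1/\alpha}$ on $C^{1/\alpha}$ cartoons, up to logarithms, the least possible loss in $L^p$ is exactly $2(1-\alpha)|1/p-1/2|$.

In particular, every frame that is optimally sparse for $C^2$ cartoons loses at least $|1/p-1/2|$ derivatives. This is the fixed-time loss of the planar wave equation [21]. In Hölder spaces and in $BV$ it amounts to half a derivative. At the other end, a frame that loses no derivatives for a single $p\ne2$ cannot improve on the wavelet exponent. The use of superposed thin strips to separate $L^2$ from $L^p$ goes back to Fefferman's work on the disc multiplier [10]. Here sparsity itself forces such strips to be present.

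General position cannot be dropped in Theorem 3.2. The tensor product Haar basis is unconditional in $L^p$, and it approximates indicators of axis-parallel rectangles faster than any power of $N$.

The results have three limitations. We do not know whether Theorem 4.1 holds for $r\ge1-1/p$. Theorem 5.3 is planar and concerns coefficient tails, which for redundant frames may exceed the thresholding error. Finally, we do not address the question from [20] whether a frame can pass $N^{-2}$ in $L^2$ for smoother edges. Theorem 3.2 shows that, for bases with convergent thresholding in any other $L^p$, the barrier already lies at the wavelet rate.

## Appendix A. A Kernel Estimate

**Lemma A.1.** *Fix $\varepsilon$, and let $h_\nu$ and $h^\epsilon$ be as in Section 5.2. For $2<q<4$ we have $\mathbb E\|h^\epsilon\|_q\lesssim L^{2/q-1}$.*

*Proof.* The function $\hat h_\nu$ is a smooth bump adapted to a rectangle of size $1\times L^{-1}$ with long side parallel to $e_{\nu/L}$. Integration by parts gives
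$$|h_\nu(x)|\lesssim L^{-1}(1+|x\cdot e_{\nu/L}|)^{-2}(1+|x|/L)^{-2}.$$
The directions are $1/L$-separated, so $\sum_\nu(1+|x\cdot e_{\nu/L}|)^{-4}\lesssim1+L/(1+|x|)$. Hence
$$\sum_\nu|h_\nu(x)|^2\lesssim\begin{cases}L^{-1}(1+|x|)^{-1},&|x|\le L,\\ L^2|x|^{-4},&|x|>L.\end{cases}$$
Since $2<q<4$, the integral of the $q/2$-th power is $O(L^{2-q})$. Khintchine's inequality completes the proof. ∎
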